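\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\XC}{\mathcal{X}}
\newcommand{\YC}{\mathcal{Y}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\FC}{\mathcal{F}_c}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Tn}{\hat T_{c,n}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Lower Complexity Adaptation of Empirical Optimal Transport\\
Follows from a Coupling and a Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

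\begin{document}
\maketitle

\begin{abstract}
\noindent
The empirical optimal transport (OT) cost between two measures converges at a
rate that depends only on the simpler of them. Hundrieser, Staudt, and Munk
proved this \emph{lower complexity adaptation} under a metric entropy condition
on the dual potentials, using symmetrization and Dudley's entropy integral. We
give a short proof of their theorem in full generality that needs neither tool.
First, pairing each observation of the complex measure with a partner drawn from
an optimal plan removes that measure from the problem. Second, the expected
logarithm of one weighted exponential sum satisfies
$\Psi(2t)\le 2\Psi(t)+Ct^{\gamma}$, and the three convergence rates of the
theorem are the cases $\gamma<1$, $\gamma=1$, and $\gamma>1$. The inputs are
Kantorovich duality, Jensen's inequality, and Hoeffding's lemma. The first step
uses no entropy bound, and it shows that OT under Lipschitz costs also adapts to
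the Wasserstein dimension of the simpler measure.
\end{abstract}

\section{Introduction}

Let $\XC$ and $\YC$ be Polish spaces and let $c\colon\XC\times\YC\to[0,1]$ be
continuous. The \emph{optimal transport cost} between $\mu\in\PC(\XC)$ and
$\nu\in\PC(\YC)$ is
\[
  T_c(\mu,\nu):=\inf_{\pi\in\Pi(\mu,\nu)}\int c\dif\pi ,
\]
where $\Pi(\mu,\nu)$ is the set of couplings of $\mu$ and $\nu$. Given i.i.d.\
observations $X_1,\dots,X_n\sim\mu$ and i.i.d.\ observations
$Y_1,\dots,Y_n\sim\nu$, with empirical measures $\hat\mu_n$ and $\hat\nu_n$, we
study the plug-in estimators
\begin{equation}\label{eq:estimators}
  \Tn\in\big\{T_c(\hat\mu_n,\nu),\ T_c(\mu,\hat\nu_n),\
  T_c(\hat\mu_n,\hat\nu_n)\big\}.
\end{equation}
The two samples may depend on each other in any way.

For $\mu=\nu$ and metric costs, convergence rates go back to \citet{Dudley69}.
\citet{WeedBach} expressed them through an intrinsic dimension of the measure.
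For different measures, \citet{Sriperumbudur}, \citet{Chizat}, and
\citet{ManoleNW} obtained rates by viewing the dual problem as the supremum of an
empirical process. \citet{HSM} then discovered that only one of the two spaces
has to be simple, and named this \emph{lower complexity adaptation} (LCA). Their
main result (Theorem~2.2 there, Theorem~\ref{thm:main} below) concerns a class
$\FC$ of dual potentials on $\XC$. If its uniform metric entropy at scale $\eps$
is at most of order $\eps^{-k}$, then
\[
  \EE\big|\Tn-T_c(\mu,\nu)\big|\lesssim
  \begin{cases}
    n^{-1/2} & \text{if } k<2,\\
    n^{-1/2}\log(n) & \text{if } k=2,\\
    n^{-1/k} & \text{if } k>2,
  \end{cases}
\]
whatever the space $\YC$ may be.

Their proof bounds the error by two empirical processes, one on each space, and
shows that the $c$-transform carries covering numbers from the first index class
to the second. It then symmetrizes both processes, applies the entropy integral
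of \citet{Dudley67} in the truncated form of \citet{LuxburgBousquet}, and chooses
a truncation level in each regime. Symmetrization can be skipped for covers in
the uniform norm (see \citealp[Chapter~2]{CNR}), and this gives the shortest
earlier proof that we know. It still needs the entropy integral, and hence a
maximal inequality for finite classes and a chaining decomposition.
\citet{GroppeHundrieser} follow the same scheme for entropic OT. The analysis of
\citet{Stromme} avoids function class entropy, but relies on the regularization.

The proof given here has two steps. In the first, each $Y_i$ receives a partner
$X_i'$ such that $(X_i',Y_i)$ is distributed according to an optimal plan. The
partners are a sample from $\mu$, and matching them to the $Y_i$ costs
$T_c(\mu,\nu)$ on average. What remains is to compare two samples from $\mu$,
which yields (Proposition~\ref{prop:coupling})
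\[
  \EE\big|\Tn-T_c(\mu,\nu)\big|
  \le 4\,\EE\sup_{f\in\FC}\Big|\int f\dif(\hat\mu_n-\mu)\Big|+\frac1{2\sqrt n}.
\]
This inequality already expresses LCA, since $\nu$ is absent from its right-hand
side. In the second step, we replace the supremum by a weighted exponential sum
with parameter $t$. A sum dominates each of its terms, and squaring this
inequality shows that the expected logarithm $\Psi(t)$ of the sum satisfies
\[
  \Psi(2t)\le 2\Psi(t)+Ct^{\gamma},\qquad \gamma=\frac{2k}{k+2}.
\]
The three rates follow by summing a geometric series.

Both steps have antecedents. Optimal plans are used to control empirical OT by
\citet{StaudtHundrieser}, who decompose them, and by \citet{KatoWang}, who draw
samples from them to bound Euclidean Wasserstein costs. Bounding a maximum by an
exponential sum is the usual proof of the finite maximal inequality
\citep[Section~2.5]{BLM}, and mixing weights over nets is a familiar way to build
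a majorizing measure in the sense of \citet{Fernique}. Soft maxima of Gaussian
processes are studied by \citet{ChuRaginsky}. Related recent work treats suprema
through integrals over a distortion or noise level \citep{Liu,PathakZhivotovskiy}.
Our contribution is the reduction displayed above and the use of the doubling
recurrence in place of the entropy integral.

Section~\ref{sec:lca} contains the complete proof. Section~\ref{sec:applications}
gives two applications that need only the first step, and
Section~\ref{sec:discussion} compares the argument with the classical one.

\section{Lower Complexity Adaptation (LCA)}\label{sec:lca}

We write $\alpha f:=\int f\dif\alpha$. Besides Jensen's inequality and the
existence of conditional distributions on Polish spaces, we use two standard
facts.

\begin{itemize}
\item \emph{Kantorovich duality} \citep[Theorems~4.1 and~5.10(i)]{Villani}. For
  $\alpha\in\PC(\XC)$ and $\beta\in\PC(\YC)$, an optimal plan exists, and
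  $T_c(\alpha,\beta)$ is the supremum of $\alpha\varphi+\beta\psi$ over bounded
  continuous $\varphi,\psi$ with $\varphi(x)+\psi(y)\le c(x,y)$ for all $x,y$.
  In particular, $\Tn$ is a lower semi-continuous, hence measurable, function of
  the data.
\item \emph{Hoeffding's lemma} \citep[Lemma~2.2]{BLM}. If $|\xi|\le a$, then
  $\EE e^{s(\xi-\EE\xi)}\le e^{s^2a^2/2}$ for all $s\in\RR$.
\end{itemize}

\subsection{Duality and Complexity}

The $c$-transforms of $f\colon\XC\to\RR$ and $\psi\colon\YC\to\RR$ are
$f^c(y):=\inf_{x}\,(c(x,y)-f(x))$ and $\psi^c(x):=\inf_{y}\,(c(x,y)-\psi(y))$.
They are upper semi-continuous and therefore measurable. As in \citet{HSM}, let
\[
  \FC:=\big\{f\colon\XC\to[-1,1]\ \big|\ f=\psi^c \text{ for some }
  \psi\colon\YC\to\RR,\ \text{and } \norm{f^c}_\infty\le1\big\}.
\]
Kantorovich duality then takes the form
\begin{equation}\label{eq:duality}
  T_c(\alpha,\beta)=\sup_{f\in\FC}\,(\alpha f+\beta f^c).
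\end{equation}
Here ``$\ge$'' holds because $f(x)+f^c(y)\le c(x,y)$. For ``$\le$'', shift an
admissible pair $(\varphi,\psi)$ by opposite constants so that $\sup\psi=0$. Then
$f:=\psi^c$ takes values in $[0,1]$, so $f\in\FC$, and we have $f\ge\varphi$ and
$f^c\ge\psi$.

Let $\NC(\eps,\FC,\norm\cdot_\infty)$ be the least number of closed uniform balls
of radius $\eps$, with arbitrary centers, that cover $\FC$. The hypothesis of the
theorem is that, for some $k,K>0$ and $\eps_0\in(0,1]$,
\begin{equation}\label{eq:entropy}
  \log\NC(\eps,\FC,\norm\cdot_\infty)\le K\eps^{-k}
  \qquad\text{for } 0<\eps\le\eps_0 .
\end{equation}
We record it as a property of a single measure on the symmetric class
$\GC:=\FC\cup(-\FC)$. Set $A:=2K^{1/k}/\eps_0$ and $\gamma:=2k/(k+2)$.

\begin{lemma}[Weights]\label{lem:weights}
Under \eqref{eq:entropy}, there is a discrete measure $\lambda$ on $\GC$ of total
mass at most one with the following property. For every $t\ge1$ and $g\in\GC$,
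there is $\bar g\in\GC$ with
\[
  \norm{g-\bar g}_\infty\le At^{\gamma/2-1}
  \qquad\text{and}\qquad
  \lambda(\{\bar g\})\ge e^{-6t^\gamma}.
\]
\end{lemma}

\begin{proof}
We have $\log\NC(\eps,\FC,\norm\cdot_\infty)\le K(\eps_0\eps)^{-k}$ for all
$\eps>0$: if $\eps\le1$, apply \eqref{eq:entropy} at the radius $\eps_0\eps$, and
otherwise one ball suffices. So for each integer $r\ge1$, at most $2e^r$ balls of
radius $Ar^{-1/k}/2$ cover $\GC$. Pick a point of $\GC$ in each ball that meets
$\GC$. This gives an $Ar^{-1/k}$-net $\GC_r\subset\GC$. The measure
$\lambda:=\sum_{r\ge1}e^{-3r}\sum_{g\in\GC_r}\delta_g$ has mass at most
$2/(e^2-1)<1$. Given $t$, take $\bar g$ from $\GC_r$ with
$r=\lceil t^\gamma\rceil\le2t^\gamma$, and note that $\gamma/k=1-\gamma/2$.
\end{proof}

\subsection{LCA: Primal Perspective}

For a signed measure $\sigma$ on $\XC$, write
$\norm\sigma_{\FC}:=\sup_{f\in\FC}|\sigma f|$. The separability assumed next holds
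under \eqref{eq:entropy}, and serves only to make such suprema measurable.

\begin{proposition}[Reduction to one measure]\label{prop:coupling}
Let $\FC$ be separable in the uniform norm. For all $\mu\in\PC(\XC)$ and
$\nu\in\PC(\YC)$, each estimator in \eqref{eq:estimators} satisfies
\[
  \EE\big|\Tn-T_c(\mu,\nu)\big|
  \le 4\,\EE\norm{\hat\mu_n-\mu}_{\FC}+\frac{1}{2\sqrt n}.
\]
\end{proposition}

\begin{proof}
Write $T:=T_c(\mu,\nu)$ and $\Tn=T_c(\alpha,\beta)$, where
$\alpha\in\{\mu,\hat\mu_n\}$ and $\beta\in\{\nu,\hat\nu_n\}$. By
\eqref{eq:duality}, $\EE\Tn\ge\EE[\alpha f+\beta f^c]=\mu f+\nu f^c$ for every
$f\in\FC$, so $\EE\Tn\ge T$. Since $|u|=2u_+-u$, it follows that
\begin{equation}\label{eq:positive}
  \EE|\Tn-T|\le2\,\EE(\Tn-T)_+ .
\end{equation}

Let $\pi$ be an optimal plan between $\mu$ and $\nu$. Given the data, draw
$X_i'\sim\pi(\,\cdot\mid Y_i)$ independently for $i=1,\dots,n$, so that the pairs
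$(X_i',Y_i)$ are i.i.d.\ with law $\pi$. Let $\rho$ be their empirical measure if
$\beta=\hat\nu_n$, and let $\rho:=\pi$ if $\beta=\nu$. In both cases the second
marginal of $\rho$ is $\beta$. Call the first one $\alpha'$. Integrating
$f(x)+f^c(y)\le c(x,y)$ against $\rho$ gives
$\alpha f+\beta f^c\le\rho c+(\alpha-\alpha')f$. By \eqref{eq:duality},
\[
  \Tn-T\le(\rho c-T)+\norm{\alpha-\mu}_{\FC}+\norm{\alpha'-\mu}_{\FC}.
\]
Each of the two norms is either zero or distributed as
$\norm{\hat\mu_n-\mu}_{\FC}$. The term $\rho c-T$ is centered with variance at
most $1/(4n)$, so $2\,\EE(\rho c-T)_+=\EE|\rho c-T|\le1/(2\sqrt n)$. The claim now
follows from \eqref{eq:positive}.
\end{proof}

\subsection{LCA: Dual Perspective}

\begin{theorem}[General LCA; \citealp{HSM}]\label{thm:main}
Let $\XC$ and $\YC$ be Polish spaces, let $c\colon\XC\times\YC\to[0,1]$ be
continuous, and assume \eqref{eq:entropy}. For all $\mu\in\PC(\XC)$,
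$\nu\in\PC(\YC)$, and $n\ge2$, each estimator in \eqref{eq:estimators} satisfies
\[
  \EE\big|\Tn-T_c(\mu,\nu)\big|\lesssim
  \begin{cases}
    n^{-1/2} & \text{if } k<2,\\
    n^{-1/2}\log(n) & \text{if } k=2,\\
    n^{-1/k} & \text{if } k>2,
  \end{cases}
\]
with a constant that depends only on $k$, $K$, and $\eps_0$.
\end{theorem}

\begin{proof}
For bounded measurable $h$, put $Z(h):=\sqrt n\,(\hat\mu_n-\mu)h$. Independence
of the $X_i$ and Hoeffding's lemma give
\begin{equation}\label{eq:hoeffding}
  \EE e^{tZ(h)}\le e^{t^2\norm h_\infty^2/2}.
\end{equation}
With $\lambda$ from Lemma~\ref{lem:weights}, define
\[
  S(t):=\int e^{tZ(g)}\dif\lambda(g)
  \qquad\text{and}\qquad
  \Psi(t):=\EE\log S(t).
\]
Since $|Z|\le2\sqrt n$ on $\GC$, the function $\Psi$ is finite. By Jensen's
inequality and \eqref{eq:hoeffding}, $\Psi(1)\le1/2$.

Fix $t\ge1$ and let $g\mapsto\bar g$ be the non-random approximation from
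Lemma~\ref{lem:weights}. The sum $S(t)$ dominates its term at $\bar g$, so
\begin{equation}\label{eq:term}
  e^{tZ(\bar g)}\le e^{6t^\gamma}S(t)\qquad\text{for all } g\in\GC.
\end{equation}
Square this, multiply by $e^{2tZ(g-\bar g)}$, and integrate over $g$ to get
\[
  S(2t)\le e^{12t^\gamma}S(t)^2\int e^{2tZ(g-\bar g)}\dif\lambda(g).
\]
By \eqref{eq:hoeffding}, the last integral has expectation at most
$e^{2A^2t^\gamma}$. Taking logarithms and using Jensen's inequality, we obtain
\begin{equation}\label{eq:recurrence}
  \Psi(2t)\le2\Psi(t)+(12+2A^2)\,t^\gamma .
\end{equation}
Dividing by $2t$ and iterating from $t=1$ yields
\[
  \frac{\Psi(2^J)}{2^J}\le\frac12+(6+A^2)\sum_{j=0}^{J-1}2^{j(\gamma-1)}
  \qquad\text{for every integer } J\ge0.
\]

Now choose $t=2^J$ with $n^{1/\gamma}\le t<2n^{1/\gamma}$. Then
$\sqrt n\le t^{\gamma/2}$, so
$Z(g-\bar g)\le2\sqrt n\,At^{\gamma/2-1}\le2At^{\gamma-1}$. Together with
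\eqref{eq:term}, this shows $Z(g)\le t^{-1}\log S(t)+(6+2A)t^{\gamma-1}$ for all
$g\in\GC$. Therefore
\begin{equation}\label{eq:final}
  \sqrt n\;\EE\norm{\hat\mu_n-\mu}_{\FC}
  =\EE\sup_{g\in\GC}Z(g)
  \le(8+A^2)\sum_{j=0}^{J}2^{j(\gamma-1)} .
\end{equation}
Recall that $1/\gamma=1/2+1/k$. If $k<2$, then $\gamma<1$ and the sum is bounded.
If $k=2$, it equals $J+1\le2+\log_2n$. If $k>2$, it is of order
$2^{J(\gamma-1)}\le2n^{1/2-1/k}$. Proposition~\ref{prop:coupling} completes the
proof.
\end{proof}

\section{Applications and Examples}\label{sec:applications}

The rates of \citet{HSM} for Lipschitz, semi-concave, and H\"older costs follow
from Theorem~\ref{thm:main} and the entropy bounds in their appendix. In the
following two settings, Proposition~\ref{prop:coupling} can be applied directly,
without estimating the entropy of a function class.

\subsection{Semi-Discrete Optimal Transport}

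\begin{corollary}[Semi-discrete LCA]
If $\XC$ has $I$ points, then
$\EE|\Tn-T_c(\mu,\nu)|\le(2\sqrt I+\tfrac12)\,n^{-1/2}$ for all $\mu$ and $\nu$.
\end{corollary}

\begin{proof}
Since $0\le c\le1$, every $f\in\FC$ satisfies $\sup f-\inf f\le1$. Hence
\[
  \EE\norm{\hat\mu_n-\mu}_{\FC}
  \le\frac12\sum_{x\in\XC}\EE\big|\hat\mu_n(\{x\})-\mu(\{x\})\big|
  \le\frac12\sum_{x\in\XC}\sqrt{\frac{\mu(\{x\})}{n}}
  \le\frac12\sqrt{\frac In}. \qedhere
\]
\end{proof}

\subsection{Optimal Transport under Lipschitz Costs}

Let $(\XC,d)$ be a compact metric space of diameter at most one, and let
$W_1:=T_d$. Let $N_\eps(\mu,\tau)$ be the least number of balls of diameter $\eps$
that cover a set of $\mu$-measure at least $1-\tau$. The \emph{upper Wasserstein
dimension} of $\mu$ is
\[
  d_1^*(\mu):=\inf\Big\{s>2\ \Big|\ \limsup_{\eps\searrow0}
  \frac{\log N_\eps(\mu,\eps^{s/(s-2)})}{\log(1/\eps)}\le s\Big\}.
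\]
\citet[Theorem~1]{WeedBach} prove that $\EE W_1(\hat\mu_n,\mu)\lesssim n^{-1/s}$
for every $s>d_1^*(\mu)$. In their discussion, \citet{HSM} ask whether LCA extends
to this notion of dimension. For Lipschitz costs it does.

\begin{corollary}[Lipschitz LCA]
If $c(\cdot,y)$ is $L$-Lipschitz for every $y\in\YC$, then
\[
  \EE\big|\Tn-T_c(\mu,\nu)\big|
  \le4L\,\EE W_1(\hat\mu_n,\mu)+\frac1{2\sqrt n}.
\]
In particular, the error is $O(n^{-1/s})$ for every $s>d_1^*(\mu)$, uniformly in
$\nu\in\PC(\YC)$.
\end{corollary}

\begin{proof}
Each $f\in\FC$ is an infimum of $L$-Lipschitz functions and so is $L$-Lipschitz.
Thus $\FC$ is separable, as a subset of $C(\XC)$, and
$\norm{\hat\mu_n-\mu}_{\FC}\le L\,W_1(\hat\mu_n,\mu)$. Apply
Proposition~\ref{prop:coupling}.
\end{proof}

For $c=d$ and $\nu=\mu$, the one-sample error equals $\EE W_1(\hat\mu_n,\mu)$. So
the leading term is of the right order in general.

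\section{Discussion}\label{sec:discussion}

The proof separates two matters that are usually treated together. Adaptation to
the simpler measure is a property of couplings, and holds with no assumption on
covering numbers. The exponent $k$ enters only afterwards, in an estimate for
$\hat\mu_n-\mu$. There is no second function class, no symmetrization, no separate
maximal inequality, and no entropy integral. One elementary bound,
\eqref{eq:term}, gives both the recurrence and the passage back to the supremum,
and one choice of $t$ serves all three regimes.

The simplification lies in how much has to be proved. A reader who takes Dudley's
bound for granted will find the original argument short as well, and the rates in
\eqref{eq:final} are classical consequences of that bound. Moreover, iterating
\eqref{eq:recurrence} still uses the entropy condition at every scale down to
order $n^{-1/k}$. The recurrence should therefore be seen as a soft-maximum
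relative of chaining, in which no function has to be expanded along a sequence of
nets.

Proposition~\ref{prop:coupling} accepts any bound on
$\EE\norm{\hat\mu_n-\mu}_{\FC}$, including bounds that depend on $\mu$. A natural
next question is which notion of intrinsic dimension governs this quantity for
semi-concave costs.

\end{document}
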